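\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
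\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hSp}{\widehat{\Sp}}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title{Brauer characters and weights for $\Sp(2n,q)$ from blocks with cyclic defect groups
\footnote{\textbf{Mathematics Subject Classification:} 20C20, 20C33.
\newline\textbf{Keywords:} Alperin weight conjecture, equivariant bijections, symplectic groups, cyclic defect groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and $\ell$ an odd prime not dividing $q$.
C.~Li proved the blockwise Alperin weight conjecture for $\Sp_{2n}(q)$ and, for unitriangular decomposition matrices, found an equivariant bijection between irreducible Brauer characters and weights.
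We give a short proof of both results, with no assumption on the decomposition matrix.
When all $n$ are taken together, characters and weights are built by the same rule from blocks of defect zero and blocks with cyclic defect groups.
For the latter the bijection comes from the Green correspondence, so the action of automorphisms on weights never has to be calculated explicitly.
\end{abstract}

\section{Introduction}\label{sect:intro}

Fix a prime $\ell$, and write $\dz(G)$ for the set of irreducible characters of $\ell$-defect zero of a finite group $G$.
A weight of $G$ is a pair $(R,\varphi)$ formed by an $\ell$-subgroup $R$ and a character $\varphi\in\dz(N_G(R)/R)$.
It belongs to the block $\bl(\varphi)^G$, where $\bl(\varphi)$ is the block of $N_G(R)$ containing the inflation of $\varphi$.
We take weights up to conjugacy, and let $\cW(G)$ and $\cW(B)$ be the sets of weights of $G$ and of a block $B$.
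The following was proposed in \cite{Al87}.

\begin{conjecture}[Alperin]
Every $\ell$-block $B$ of a finite group satisfies $|\IBr(B)|=|\cW(B)|$.
\end{conjecture}

Navarro and Tiep \cite{NT11}, and Sp\"ath \cite{Sp13} for the blockwise form, reduced the conjecture to inductive conditions on simple groups.
The first requirement of these conditions is a bijection between Brauer characters and weights which commutes with automorphisms.
Our aim is a simpler proof of two theorems of C.~Li \cite{Li19} on this problem for symplectic groups.

\begin{mainthm}\label{thm:main1}
Let $q$ be a power of an odd prime $p$ and let $\ell\neq p$ be an odd prime.
Then $|\IBr(B)|=|\cW(B)|$ for every $\ell$-block $B$ of $\Sp_{2n}(q)$.
\end{mainthm}

Li deduces this from the classification of the blocks of $\CSp_{2n}(q)$ by Fong and Srinivasan \cite{FS89} and the enumeration of the weights of each block by An \cite{An94}.
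A recent preprint \cite{OAI26} announces the numerical conjecture for all finite groups; we do not use it.
Theorem~\ref{thm:main1} will follow from the next statement.

\begin{mainthm}\label{thm:main2}
Let $q$ and $\ell$ be as above and $G=\Sp_{2n}(q)$.
There is an $\Aut(G)$-equivariant bijection $\IBr(G)\to\cW(G)$ which preserves blocks.
\end{mainthm}

In \cite{Li19} this is proved when the decomposition matrix is unitriangular with respect to the basic set $\cE(G,\ell')$.
Much of that proof is a calculation of the actions of field and diagonal automorphisms on weight characters, using twisted matrix models of the radical subgroups.
Linear primes are also treated in \cite{FLZ19}, and the remaining parts of the inductive condition, which we do not consider, in \cite{Li20}.
B.~Zhang \cite{Zh26} observed that Conlon's theorem makes unitriangularity unnecessary, and Lemma~\ref{lem:conlon} below is that observation.
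An approach to weights through generalized Harish-Chandra theory is developed in \cite{FMZ25}.

Our argument treats all ranks at once.
Let $\cD$ be the set of defect zero characters of all the groups $\Sp_{2n}(q)$, and let $\cP(X)$ be the set of finitely supported maps from a set $X$ to partitions.
We construct equivariant bijections
\[
\coprod_n\cE(\Sp_{2n}(q),\ell')\;\cong\;\cD\times\cP(J),\qquad
\coprod_n\cW(\Sp_{2n}(q))\;\cong\;\cD\times\cP(\Theta).
\]
The first comes from cores and quotients, and the second from Gallagher's theorem.
The sets $J$ and $\Theta$ turn out to be the basic set and the set of weights of one family of blocks with cyclic defect groups.
So $J\cong\Theta$ equivariantly, and the theorem follows.

We need neither the classification of blocks, nor the enumeration of their weights, nor any result of \cite{Li19}.
We quote standard Deligne--Lusztig theory, a theorem of Cabanes and Sp\"ath on ordinary characters, An's description of radical subgroups and their normalizers, and one fact on cyclic blocks.
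The use of ordered symbols is taken from \cite{Li19}, and the counting with $\ell$-cores in \S\ref{sect:weights} from Alperin and Fong \cite{AF90}.
As far as we know, the reduction to cyclic blocks is new.

Notation is set up in \S\ref{sect:notations}.
The two bijections above are obtained in \S\ref{sect:characters} and \S\ref{sect:weights}, and they are compared in \S\ref{sect:equivariance}.

\section{Notations}\label{sect:notations}

\subsection{General notations}

We refer to \cite{NT89} for block theory.
A block is identified with its idempotent over $\overline{\F}_\ell$, and $\Br_P$ is the Brauer homomorphism.
A Brauer pair $(P,b)$ of $G$ consists of an $\ell$-subgroup $P$ and a block $b$ of $C_G(P)$.
It belongs to the block $B=b^G$, which is characterized by $\Br_P(B)b=b$, and $P$ lies in a defect group of $B$.
A weight $(R,\varphi)$ belongs to the same block as $(R,b)$, for any block $b$ of $C_G(R)$ covered by $\bl(\varphi)$.

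Throughout, $q$ and $\ell$ are as in Theorem~\ref{thm:main1}.
Let $e$ be the order of $q^2$ modulo $\ell$, and let $\varepsilon=\pm1$ satisfy $q^e\equiv\varepsilon\pmod\ell$.
As usual $\GL_m(-q)$ means the unitary group.

\subsection{Symplectic groups}\label{subsect:Sp}

Let $V$ be a symplectic space over $\F_q$.
Let $\hSp(V)$ be the group of bijections $g$ of $V$ which are $\sigma$-semilinear and satisfy $\langle gv,gw\rangle=\nu\langle v,w\rangle^\sigma$, for some $\nu\in\F_q^\times$ and $\sigma\in\Gal(\F_q/\F_p)$.
We call $(\nu,\sigma)$ the type of $g$.
For $V\neq0$ all types occur, and the type identifies $\Out(\Sp(V))$ with
\[
A=\F_q^\times/(\F_q^\times)^2\times\Gal(\F_q/\F_p)=\langle\tau\rangle\times\langle F_p\rangle .
\]
This group does not depend on $V$.
We identify the characters, blocks and weights attached to isometric spaces.
Then $A$ acts on each of
\[
\cE=\coprod_{n\geq0}\cE(\Sp_{2n}(q),\ell'),\quad
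\cD=\coprod_{n\geq0}\dz(\Sp_{2n}(q)),\quad
\cW=\coprod_{n\geq0}\cW(\Sp_{2n}(q)),
\]
trivially for $n=0$.
Here $\cE(G,\ell')$ is the union of the Lusztig series $\cE(G,s)$ with $s$ of order prime to $\ell$.

Tori and Levi subgroups are rational but not necessarily split, and are denoted by their groups of rational points.
Let $b$ be a block of a Levi subgroup $L$ of $\Sp_{2n}(q)$.
The set $\Irr(b)\cap\cE(L,\ell')$ lies in a single Lusztig series \cite[Theorem~9.12]{CE04}.
By \cite{Ge93} it is a \emph{basic set}: its restrictions to $\ell$-regular elements form a basis of $\Z\IBr(b)$.
In particular $\cD\subseteq\cE$.

\subsection{Products of blocks}\label{subsect:product}

Call a subgroup of $\Sp(V)$ \emph{fixed-point-free} if its only fixed vector is $0$, and call a block fixed-point-free if its defect groups are.
Let $V=V_0\perp\dots\perp V_t$, and let $(P_i,b_i)$ be a Brauer pair belonging to a block $B_i$ of $\Sp(V_i)$, with $P_i$ fixed-point-free for $i\geq1$.
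The centralizer of $\prod P_i$ preserves $V_i=[V,P_i]$ for $i\geq1$, and hence also $V_0$.
So it equals $\prod C_{\Sp(V_i)}(P_i)$.
By transitivity of block induction, the block
\[
B_0B_1\cdots B_t:=(B_0\otimes\dots\otimes B_t)^{\Sp(V)}
\]
is defined, and
\begin{equation}\label{eq:product}
\Bigl(\prod P_i,\ \bigotimes b_i\Bigr)\quad\text{belongs to}\quad B_0B_1\cdots B_t .
\end{equation}
It follows that products of fixed-point-free blocks are fixed-point-free, that the product is associative, and that fixed-point-free factors commute.

\subsection{Cores and quotients}\label{subsect:cores}

Let $\cF$ be the set of orbits of the group generated by $x\mapsto x^q$ and $x\mapsto x^{-1}$ on the $\ell'$-elements of $\overline{\F}_q^\times$.
An orbit $\Gamma\neq\pm1$ has even length $2d_\Gamma$, and exactly one of the two numbers $q_\Gamma=\pm q^{d_\Gamma}$ satisfies $x^{q_\Gamma}=x$ on $\Gamma$.
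Let $e_\Gamma$ be the order of $q_\Gamma$ modulo $\ell$, and put $n_\Gamma=e_\Gamma d_\Gamma$ and $Q_\Gamma=q_\Gamma^{e_\Gamma}$.
For $\Gamma=\pm1$ put $n_\Gamma=e$ and $Q_\Gamma=\varepsilon q^e$.
In every case $Q_\Gamma=\pm q^{n_\Gamma}\equiv1\pmod\ell$.

See \cite{Ol93} and \cite[\S4.4]{GM20} for Lusztig symbols.
An \emph{ordered symbol} is a symbol with an ordering of its two rows.
It is degenerate if the rows are equal, and this includes the empty symbol.
A \emph{label} is a family $\lambda=(\lambda_\Gamma)_{\Gamma\in\cF}$ in which $\lambda_1$ is a symbol of odd defect, $\lambda_{-1}$ is an ordered symbol of even defect, and the other $\lambda_\Gamma$ are partitions, almost all empty.
Its rank is $\rk\lambda_1+\rk\lambda_{-1}+\sum_{\Gamma\neq\pm1}d_\Gamma|\lambda_\Gamma|$.
The group $A$ acts on the set $\Lambda$ of labels: $F_p$ moves $\lambda_\Gamma$ to the place $\Gamma^p$, and $\tau$ exchanges the rows of $\lambda_{-1}$.

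For $\Gamma\neq\pm1$, a \emph{$\Gamma$-hook} of $\lambda$ is an $e_\Gamma$-hook of $\lambda_\Gamma$.
For $\Gamma=\pm1$ it is an $e$-hook of $\lambda_\Gamma$ if $\varepsilon=1$, and an $e$-cohook if $\varepsilon=-1$.
Removing it lowers the rank by $n_\Gamma$.
A label with no $\Gamma$-hook for any $\Gamma$ is a \emph{core}, and $\Lambda_c$ is the set of cores.

Display a partition $\lambda_\Gamma$ on the usual abacus with $e_\Gamma$ runners.
Display an ordered symbol as a set of beads $(x,i)\in\Z\times\Z/2\Z$, where $i$ is the row and all positions with $x\ll0$ are occupied.
We normalize the shift so that the number of beads with $x\geq0$ exceeds the number of gaps with $x<0$ by $0$ or $1$.
Removing a hook moves a bead from $(x,i)$ to $(x-e,i)$ if $\varepsilon=1$, and to $(x-e,i+1)$ if $\varepsilon=-1$.
So the positions fall into $2e$ runners, which are permuted by the exchange of rows.
For $\lambda_1$, we order the rows so that the core has positive defect.

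Let $J$ be the set of all the runners for all $\Gamma\in\cF$.
It is an $A$-set: $F_p$ sends each runner of $\Gamma$ to the runner of $\Gamma^p$ with the same number, and $\tau$ acts on the runners of $-1$ by the exchange of rows.
Sliding all beads down gives a core $\kappa$, and the beads on a runner $j$ define a partition $\mu(j)$.
This is an $A$-equivariant bijection
\begin{equation}\label{eq:abacus}
\Lambda\longrightarrow\Lambda_c\times\cP(J),\qquad\lambda\mapsto(\kappa,\mu).
\end{equation}
Let $w_\Gamma(\lambda)$ be the sum of the $|\mu(j)|$ over the runners $j$ of $\Gamma$.
For $j\in J$, let $\lambda(j)$ be the label whose core is the unique label of rank $0$ and whose quotient $\mu$ is a single box on the runner $j$.

\section{Characters and blocks of $\Sp_{2n}(q)$}\label{sect:characters}

In this section $G=\Sp_{2n}(q)$, $\tG=\CSp_{2n}(q)$ and $G^*=\SO_{2n+1}(q)$.

\subsection{Irreducible ordinary characters}

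For a semisimple $s\in G^*$, let $C^\circ(s)$ be the group of rational points of its connected centralizer, and let $\pi(s)$ be the component group of its centralizer.
We use the following known results.

\begin{compactenum}[(J1)]
\item \cite[Proposition~5.1]{Lu88}.
Jordan decomposition attaches to a unipotent character $u$ of $C^\circ(s)$ and a lift of $s$ a character of $\tG$, of degree $|G^*:C^\circ(s)|_{p'}\,u(1)$.
Its restriction $\rho_{s,u}$ to $G$ is the sum of a $\tau$-orbit in $\cE(G,s)$, of length $|\pi(s)_u|$.
This gives a bijection from the $\pi(s)$-orbits of unipotent characters to the $\tau$-orbits in $\cE(G,s)$.
The same holds for Levi subgroups of $G$.
\item For classical groups with connected centre, Jordan decomposition is determined by the scalar products with Deligne--Lusztig characters \cite[\S6]{DM90}.
It is compatible with direct products and with field automorphisms \cite[Theorem~3.1]{CS13}, and it commutes up to sign with Lusztig induction (\cite{FS89}, \cite[Theorem~4.7.2]{GM20}).
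Lusztig induction also commutes with restriction from $\tG$ to $G$ \cite[\S10]{Bon06}.
\item \cite[Theorem~3.1]{CS17}.
If $\chi\in\Irr(G)$ and $\chi^\sigma=\chi^\tau$ for a field automorphism $\sigma$, then $\chi^\tau=\chi$.
(For $n=1$ this can be read from the character table.)
\end{compactenum}

For $\Gamma\in\cF$, let $T_\Gamma\cong\GL_1(Q_\Gamma)$ be the cyclic maximal torus of $\Sp_{2n_\Gamma}(q)$ of order $|Q_\Gamma-1|$.
Its dual contains an element $s_\Gamma\in\SO_{2n_\Gamma+1}(q)$ whose eigenvalues, apart from one eigenvalue $1$, all lie in $\Gamma$.
Let $\phi_\Gamma$ be the corresponding linear character of $T_\Gamma$.

\begin{proposition}\label{prop:characters}
There is an $A$-equivariant bijection $\Lambda\to\cE$, $\lambda\mapsto\chi_\lambda$, taking labels of rank $n$ to characters of $G$, such that:
\begin{compactenum}[(1)]
\item $\chi_\lambda$ has defect zero if and only if $\lambda$ is a core;
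\item if $\lambda'$ arises from $\lambda$ by removing a $\Gamma$-hook, and $M=\Sp_{2n-2n_\Gamma}(q)\times T_\Gamma$, then $\chi_\lambda$ is a constituent of $R_M^G(\chi\times\phi_\Gamma)$ for some $\chi\in\{\chi_{\lambda'},\chi_{\lambda'}^\tau\}$.
\end{compactenum}
\end{proposition}

\begin{proof}
A label $\lambda$ of rank $n$ determines a class of semisimple $\ell'$-elements $s=s_\lambda\in G^*$.
The elements of $\Gamma\neq\pm1$ are eigenvalues of $s$ with multiplicity $|\lambda_\Gamma|$, and
\[
C^\circ(s)=\SO_{2\rk\lambda_1+1}(q)\times\SO^\pm_{2\rk\lambda_{-1}}(q)\times\prod_{\Gamma\neq\pm1}\GL_{|\lambda_\Gamma|}(q_\Gamma),
\]
with the sign $+$ exactly when $4$ divides the defect of $\lambda_{-1}$.
If we forget the order of its rows, $\lambda$ labels one unipotent character of $C^\circ(s)$, or two when $\lambda_{-1}$ is degenerate and not empty.
Every pair $(s,u)$ with $s$ an $\ell'$-element arises in this way.
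The group $\pi(s)$ is trivial if $\lambda_{-1}$ is empty.
Otherwise it has order $2$ and induces the graph automorphism of the second factor, which exchanges the two characters of a degenerate symbol and fixes all the others.

So (J1) gives a length-preserving bijection between the $\tau$-orbits on $\Lambda$ and those on $\cE$.
It commutes with $F_p$ by (J2), since $F_p$ sends the series of $s$ to that of $s^p$ and preserves partitions and symbols.
In both sets, an element is fixed by every field automorphism which stabilizes its $\tau$-orbit.
This is clear for $\Lambda$, and is (J3) for $\cE$.
Hence elements of corresponding $\tau$-orbits have the same stabilizer in $A$, and the bijection lifts to an $A$-equivariant bijection $\Lambda\to\cE$.

By (J1), $\chi_\lambda$ has defect zero if and only if $u$ has.
By the hook formulae for unipotent degrees \cite[\S\S4.3, 4.4]{GM20}, this happens if and only if $\lambda$ is a core.
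This proves (1).

For (2), take $s=(s_{\lambda'},s_\Gamma)$ in the dual of $M$.
It is conjugate to $s_\lambda$, and its connected centralizer in the dual of $M$ is the Levi subgroup $C^\circ(s_{\lambda'})\times T_\Gamma^*$ of $C^\circ(s)$.
Let $u'$ be a unipotent character of this subgroup with label $\lambda'$, and write its Lusztig induction to $C^\circ(s)$ as $\sum a_uu$.
By (J2),
\[
R_M^G(\rho_{s_{\lambda'},u'}\times\phi_\Gamma)=\pm\sum a_u\rho_{s,u}.
\]
By the Murnaghan--Nakayama rule and Asai's formula \cite[\S4.6]{GM20}, the $u$ with $a_u\neq0$ have exactly the labels obtained by adding a $\Gamma$-hook to $\lambda'$.
So $a_u\neq0$ for some $u$ with label $\lambda$.
If two such $u$ occur, then $\Gamma=-1$ and $\lambda_{-1}$ is degenerate.
In that case $\lambda'_{-1}$ is not degenerate, so $u'$ is stable under the graph automorphism and the two coefficients are equal.
Thus $\chi_\lambda$ does not cancel on the right, and (2) follows.
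\end{proof}

\subsection{Characters in blocks}

The next lemma is well known; compare \cite[\S2]{CE99}.

\begin{lemma}\label{lem:link}
Let $z\in G$ be an $\ell$-element, $L$ the Levi subgroup $C_G(z)$, and $\zeta\in\cE(L,\ell')$.
Then every constituent $\chi$ of $R_L^G(\zeta)$ lies in $\bl(\zeta)^G$.
\end{lemma}

\begin{proof}
Lusztig induction respects Lusztig series, so ${}^*R_L^G(\chi)=\sum a_\xi\xi$ with $\xi$ running over $\cE(L,\ell')$, and $a_\zeta\neq0$.
Each $\xi$ has the central $\ell$-element $z$ in its kernel.
For $\ell$-regular $y\in L$, the character formula \cite[Theorem~21.4]{CE04} gives
\[
\chi(zy)={}^*R_L^G(\chi)(zy)=\sum a_\xi\,\xi(y).
\]
As the $\xi$ are linearly independent on $\ell$-regular elements, this function of $y$ has a non-zero component in $\bl(\zeta)$.
Now apply Brauer's second main theorem.
\end{proof}

Let $Z_\Gamma$ be the Sylow $\ell$-subgroup of $T_\Gamma$, and $C_\Gamma$ its centralizer in $\Sp_{2n_\Gamma}(q)$.
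The group $Z_\Gamma$ is cyclic, non-trivial and fixed-point-free.

\begin{lemma}\label{lem:BGamma}
For a suitable sign, $\theta_\Gamma=\pm R_{T_\Gamma}^{C_\Gamma}(\phi_\Gamma)$ is an irreducible character.
The block $B_\Gamma$ of $\Sp_{2n_\Gamma}(q)$ induced from $\bl(\theta_\Gamma)$ has defect group $Z_\Gamma$.
\end{lemma}

\begin{proof}
The relative Weyl group of $T_\Gamma$ consists of the maps $t\mapsto t^{\pm q^i}$ with $0\leq i<n_\Gamma$.
The stabilizer of $\phi_\Gamma$ is the whole group if $\Gamma=\pm1$, and otherwise it is generated by $t\mapsto t^{q_\Gamma}$, of order $e_\Gamma$.
By the choice of $e$ and $e_\Gamma$, it acts faithfully on $Z_\Gamma$.
So $\phi_\Gamma$ is in general position for $C_\Gamma$, and $\theta_\Gamma$ is irreducible.

By Lemma~\ref{lem:link}, $B_\Gamma$ meets the Lusztig series of $s_\Gamma$, so its basic set lies in that series.
By (J1), all degrees in $B_\Gamma$ are then divisible by $|\Sp_{2n_\Gamma}(q)|_\ell/|C^\circ(s_\Gamma)|_\ell$.
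The group $C^\circ(s_\Gamma)$ is $\GL_{e_\Gamma}(q_\Gamma)$, $\SO_{2e+1}(q)$ or $\SO^\varepsilon_{2e}(q)$, and in each case the $\ell$-part of its order is $|Z_\Gamma|$.
Hence the defect groups of $B_\Gamma$ have order at most $|Z_\Gamma|$, and one of them contains $Z_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $\lambda$ be a label with core $\kappa$.
Then for some $\chi\in\{\chi_\kappa,\chi_\kappa^\tau\}$,
\[
\bl(\chi_\lambda)=\bl(\chi)\prod_\Gamma B_\Gamma^{\,w_\Gamma(\lambda)} .
\]
In particular $\chi_{\lambda(j)}$ lies in $B_\Gamma$ for every runner $j$ of $\Gamma$.
\end{proposition}

\begin{proof}
We may assume $\lambda\neq\kappa$.
Remove a $\Gamma$-hook to get $\lambda'$, and let $L=C_G(Z_\Gamma)=\Sp_{2n-2n_\Gamma}(q)\times C_\Gamma$.
By Proposition~\ref{prop:characters} and transitivity of Lusztig induction, $\chi_\lambda$ is a constituent of $R_L^G(\chi'\times\theta_\Gamma)$, where $\chi'$ has label $\lambda'$ or $\lambda'^\tau$.
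Lemma~\ref{lem:link} and \eqref{eq:product} give $\bl(\chi_\lambda)=\bl(\chi')B_\Gamma$.
The claim follows by induction on the rank.
\end{proof}

\subsection{Irreducible Brauer characters}

The following is due to B.~Zhang \cite[\S2]{Zh26}.
We include the special case of Conlon's argument \cite{Co68} on which it rests.

\begin{lemma}\label{lem:conlon}
There is an $A$-equivariant bijection $\cE(G,\ell')\to\IBr(G)$ which preserves blocks.
\end{lemma}

\begin{proof}
It suffices to show, for each block $B$, that its basic set and $\IBr(B)$ are isomorphic as sets acted on by the stabilizer $A_B$.
They span isomorphic $\Z A_B$-modules.
Every subgroup $A'\leq A_B$ is of the form $P\times\langle c\rangle$, with $P$ a $2$-group and $c$ of odd order.
For a finite $A_B$-set $X$, the Brauer quotient of $\F_2[X]$ at $P$ is $\F_2[X^P]$, whose $2$-modular Brauer character takes the value $|X^{A'}|$ at $c$.
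So $\Z[X]$ determines all the numbers $|X^{A'}|$, and by Burnside's theorem these determine $X$.
\end{proof}

\section{Weights of $\Sp_{2n}(q)$}\label{sect:weights}

\subsection{Basic subgroups}

Let $m\geq1$, $\alpha\geq0$ and $Q=\varepsilon q^{e\ell^\alpha}$.
Let $U$ be a symplectic space of dimension $2me\ell^\alpha$.
The group $\Sp(U)$ has a Levi subgroup $C\cong\GL_m(Q)$, which is the centralizer of the Sylow $\ell$-subgroup $Z$ of its centre.
The group $Z$ is cyclic, and all its non-trivial subgroups are fixed-point-free.
Let $N$ and $\hN$ be the normalizers of $Z$ in $\Sp(U)$ and $\hSp(U)$.

If $g\in\hSp(U)$ has field automorphism $x\mapsto x^{p^i}$ and $z\in Z$, then $gzg^{-1}$ and $z^{p^i}$ have the same characteristic polynomial, so they are conjugate in $\Sp(U)$.
Hence $\hSp(U)=\Sp(U)\hN$, and $\hN$ contains elements of every type.

Let $\gamma\geq0$, let $\mathbf c=(c_1,\dots,c_t)$ be a possibly empty sequence of positive integers, and put $d=\gamma+c_1+\dots+c_t$.
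Let $V$ be the orthogonal sum of $\ell^d$ copies of $U$, on which $C\leq N\leq\hN$ act diagonally.
The subalgebra $E=\F_q[Z]$ of $\operatorname{End}(U)$ carries the involution which inverts $Z$.
The unitary $\ell^d\times\ell^d$ matrices over $E$ form a subgroup $K\cong\GL_{\ell^d}(Q)$ of $\Sp(V)$, whose centre is the centre of $C$.

Let $R_\gamma$ be the group of monomial matrices indexed by $\F_\ell^\gamma$ which is generated by the scalars $Z$, the translations, and the diagonal matrices given by homomorphisms $\F_\ell^\gamma\to Z$.
The \emph{basic subgroup} with parameters $(m,\alpha,\gamma,\mathbf c)$ is
\[
R=R_\gamma\wr\F_\ell^{c_1}\wr\dots\wr\F_\ell^{c_t}\leq K,
\]
where each $\F_\ell^{c_i}$ acts regularly.
It is cyclic only when $d=0$, and then $R=Z$.
The group $\hN$ acts on $K$ entrywise, and on $Z$ by power maps.
So it normalizes $R_\gamma$ and $R$, and commutes with all permutation matrices.

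We quote the following group-theoretic facts from \cite[\S\S1, 2]{An94}; see also \cite{AF90}.

\begin{theorem}[An]\label{thm:An}
\begin{compactenum}[(1)]
\item If $(R,\varphi)$ is a weight of a symplectic group, the underlying space is a sum $V_0\perp V_1\perp\dots\perp V_u$ such that $R=1\times R_1\times\dots\times R_u$, with $R_i$ conjugate to a basic subgroup of $\Sp(V_i)$.
Basic subgroups with different parameters are not conjugate.
\item For a basic subgroup $R$ as above, $C_{\Sp(V)}(R)=C$, $N_{\Sp(V)}(R)=N_K(R)N$, and
\[
N_K(R)/R\,Z(K)\cong Y_{\gamma,\mathbf c}:=\Sp_{2\gamma}(\ell)\times\GL_{c_1}(\ell)\times\dots\times\GL_{c_t}(\ell).
\]
The first factor comes from the normalizer of $R_\gamma$, and the others from permutation matrices.
\end{compactenum}
\end{theorem}

In \cite{An94} the normalizer is described as an extension of $CN_K(R)$, the subgroup centralizing $Z$, by a cyclic group of order $2e\ell^\alpha$.
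That cyclic group is covered by $N$, which gives the form stated in (2).

\subsection{A parametrization of weights}

Let $\cB\subseteq\cW$ be the set of weights whose subgroup is basic, and let $\Theta\subseteq\cB$ consist of those with $d=0$.
The block $\bl(\vartheta)$ of any $\vartheta\in\cB$ is fixed-point-free.

Let $\cT_d$ be the set of triples $(\gamma,\mathbf c,\eta)$ with $\gamma+\sum c_i=d$ and $\eta\in\dz(Y_{\gamma,\mathbf c})$, with trivial action of $A$.
The group $\Sp_{2\gamma}(\ell)$ has one character of defect zero, the Steinberg character, and $\GL_c(\ell)$ has $\ell-1$ of them.
The sum of $(\ell-1)^t$ over the sequences $\mathbf c$ with sum $k\geq1$ is $(\ell-1)\ell^{k-1}$.
Therefore
\begin{equation}\label{eq:count}
|\cT_d|=1+\sum_{k=1}^d(\ell-1)\ell^{k-1}=\ell^d .
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{lem:basic}
There is an $A$-equivariant bijection $\Theta\times\coprod_{d\geq0}\cT_d\to\cB$ which sends $\{\vartheta\}\times\cT_d$ to weights of the block $\bl(\vartheta)^{\ell^d}$.
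\end{lemma}

\begin{proof}
Fix a basic subgroup $R$, with the notation above, and put
\[
H=\{h\in N_K(R)\mid\det h\in Z\}.
\]
As the matrices have size $\ell^d$, the determinant is bijective on the $\ell'$-part $Z'$ of $Z(K)$.
Hence $N_K(R)=H\times Z'$ and $H/R\cong Y_{\gamma,\mathbf c}$.
The group $\hN$ normalizes $H$.
Since $Z'\leq N$ and $H\cap\hN=Z$, we obtain
\[
N_{\Sp(V)}(R)/R=(H/R)\rtimes(N/Z)\ \trianglelefteq\ (H/R)\rtimes(\hN/Z).
\]
If $g\in\hN$ centralizes $Z$, then it centralizes $R$, and so $[H,g]\leq C_H(R)=Z$.
Thus $\hN$ acts on $H/R$ through its image $X$ in $\Aut(Z)$, which is cyclic because $\ell$ is odd.
It stabilizes the factor $\Sp_{2\gamma}(\ell)$ and centralizes the other factors, so it fixes every $\eta\in\dz(H/R)$.
Consequently $\eta$ extends to $(H/R)\rtimes X$.
Inflate one extension to $(H/R)\rtimes(\hN/Z)$, and let $\hat\eta$ be its restriction to $N_{\Sp(V)}(R)/R$.
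Then $\hat\eta$ is $\hN$-invariant and has $C$ in its kernel.

Let $\Fr$ be the Galois automorphism which raises $\ell'$-roots of unity to the $\ell$-th power and fixes $\ell$-power roots of unity.
A character of defect zero lies over characters of defect zero of any normal subgroup.
So by Gallagher's theorem,
\[
\dz(N/Z)\times\dz(H/R)\longrightarrow\dz(N_{\Sp(V)}(R)/R),\qquad
(\varphi,\eta)\mapsto\varphi^{\Fr^d}\hat\eta,
\]
is a bijection.
It is $\hN$-equivariant, and $\hN$ maps onto $A$.
Letting $R$ vary gives the required bijection.

It remains to find the blocks; this is the reason for the twist by $\Fr^d$.
Let $\vartheta=(Z,\varphi)$, and let $b=\sum_{g\in C}b_gg$ be a block of $C$ covered by $\bl(\varphi)$.
Then $\bl(\varphi^{\Fr^d}\hat\eta)$ covers the block $b'=\sum b_g^{\ell^d}g$ of $C=C_{\Sp(V)}(R)$.
Put $B=\bl(\vartheta)^{\ell^d}$, and let $R'=Z\times\dots\times Z$ be the group of diagonal matrices with entries in $Z$.
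By \eqref{eq:product},
\[
\Br_{R'}(B)\,b^{\otimes\ell^d}=b^{\otimes\ell^d}.
\]
The $\ell$-group $P=R'R$ is the wreath product of $Z$ with a transitive permutation group.
It fixes $b^{\otimes\ell^d}$, and its centralizer is the diagonal subgroup $C$.
Hence $\Br_P(b^{\otimes\ell^d})=b'$ and $\Br_P(B)=\Br_R(B)$.
Applying $\Br_P$ to the displayed equation gives $\Br_R(B)b'=b'$.
So the weight $(R,\varphi^{\Fr^d}\hat\eta)$ belongs to $B$.
\end{proof}

\begin{proposition}\label{prop:weights}
There is an $A$-equivariant bijection $\cD\times\cP(\Theta)\to\cW$ which sends $(\chi,\mu)$ to a weight of the block
\[
\bl(\chi)\prod_{\vartheta\in\Theta}\bl(\vartheta)^{|\mu(\vartheta)|}.
\]
\end{proposition}

\begin{proof}
Let $R=1\times R_1\times\dots\times R_u$ act on $V=V_0\perp\dots\perp V_u$, with all $R_i$ basic.
For $i\geq1$, the centre of $R_i$ acts faithfully on every irreducible submodule of $V_i$, and hence so does $R_i$.
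So $V_i$ is the sum of the irreducible $R$-submodules with kernel $\prod_{k\neq i}R_k$, and the normalizer of $R$ permutes the $V_i$.
Collect equal factors, say $t_i$ copies of $R_i$, and let $N_i$ be the normalizer of $R_i$ in $\Sp(V_i)$.
Then
\[
N_{\Sp(V)}(R)/R=\Sp(V_0)\times\prod_i(N_i/R_i)\wr\fS_{t_i}.
\]

For any finite group $X$, the standard construction of the irreducible characters of $X\wr\fS_t$ identifies $\dz(X\wr\fS_t)$ with the maps from $\dz(X)$ to $\ell$-cores of total size $t$.
This identification commutes with automorphisms of $X$ applied to all factors.
By Theorem~\ref{thm:An}, $\cW$ is therefore in bijection with the pairs $(\chi,f)$, where $\chi\in\cD$ and $f$ is a finitely supported map from $\cB$ to $\ell$-cores.

This bijection is $A$-equivariant.
Indeed, an element of $A$ can be represented by a map which acts on $V_0$, and on each other summand through the relevant group $\hN$, with the same type everywhere and identically on equal summands.
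By \eqref{eq:product}, the weight attached to $(\chi,f)$ belongs to $\bl(\chi)\prod_{\beta\in\cB}\bl(\beta)^{|f(\beta)|}$.

By Lemma~\ref{lem:basic}, $f$ amounts to a family of $\ell$-cores $f(\vartheta,x)$, $x\in\coprod_d\cT_d$, for each $\vartheta\in\Theta$.
Taking $\ell$-cores and $\ell$-quotients repeatedly, and using \eqref{eq:count}, we identify such a family with a single partition $\mu(\vartheta)$, where
\[
|\mu(\vartheta)|=\sum_d\ell^d\sum_{x\in\cT_d}|f(\vartheta,x)|.
\]
We use the same identification for all $\vartheta$, so $f\mapsto\mu$ is $A$-equivariant.
The formula for the block follows from Lemma~\ref{lem:basic}.
\end{proof}

\section{Equivariance of the bijection}\label{sect:equivariance}

We need the following consequence of Dade's theory, stated in \cite[Lemma~4.1]{KS16}.
Let $B$ be a block of a finite group $G$ with cyclic defect group $Z$, and let $B'$ be its Brauer correspondent in $N_G(Z)$.
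Then there is an $\Aut(G)_{B,Z}$-equivariant bijection $\IBr(B)\to\IBr(B')$, given by the head of the Green correspondent.
As $Z$ is abelian, $\IBr(B')$ is canonically identified with $\cW(B)$.
By the Frattini argument, we obtain an $\Aut(G)_B$-equivariant bijection
\begin{equation}\label{eq:cyclic}
\IBr(B)\longrightarrow\cW(B).
\end{equation}

\begin{lemma}\label{lem:JTheta}
There is an $A$-equivariant bijection $J\to\Theta$ which sends the runners of $\Gamma$ to weights of $B_\Gamma$.
\end{lemma}

\begin{proof}
Let $\cC$ be the $A$-stable set of all blocks of the groups $\Sp_{2n}(q)$, $n\geq1$, whose defect groups are cyclic and fixed-point-free.
A defect group is the subgroup of some weight.
So by Theorem~\ref{thm:An}, the defect groups of a block in $\cC$ are among the groups $Z$ of \S\ref{sect:weights}, and their non-trivial subgroups are fixed-point-free.

\emph{The characters of $\cE$ in the blocks of $\cC$ are the $\chi_{\lambda(j)}$, $j\in J$.}
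Each $\chi_{\lambda(j)}$ lies in some $B_\Gamma$ by Proposition~\ref{prop:blocks}, and $B_\Gamma\in\cC$ by Lemma~\ref{lem:BGamma}.
Conversely, let $\bl(\chi_\lambda)\in\cC$, and let $\kappa$ be the core of $\lambda$.
Then $\lambda\neq\kappa$, as $\chi_\lambda$ has positive defect.
By Proposition~\ref{prop:blocks} and \eqref{eq:product}, a defect group contains $\prod Z_\Gamma^{w_\Gamma(\lambda)}$, whose fixed space has dimension $2\rk\kappa$.
Hence $\sum w_\Gamma(\lambda)=1$ and $\rk\kappa=0$, that is, $\lambda=\lambda(j)$ for some $j$.

\emph{The weights of the blocks of $\cC$ are the elements of $\Theta$.}
The subgroup of such a weight is a defect group, so the weight lies in $\Theta$.
Conversely, let $(Z,\varphi)\in\Theta$, and let $\theta\in\dz(C/Z)$ lie under $\varphi$.
Then $\theta$ is the canonical character of a block of $C$ with defect group $Z$.
Since $N_\theta/C\leq\Aut(Z)$ is cyclic, $\varphi$ is induced from an extension of $\theta$ to $N_\theta$.
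As $\varphi$ has defect zero, $|N_\theta:C|$ is prime to $\ell$.
By Brauer's extended first main theorem, $Z$ is a defect group of the block of the weight, which therefore lies in $\cC$.

Now apply Lemma~\ref{lem:conlon} and \eqref{eq:cyclic} to one block in each $A$-orbit on $\cC$, and transport the bijections by $A$.
This gives an $A$-equivariant, block-preserving bijection $\{\chi_{\lambda(j)}\mid j\in J\}\to\Theta$.
Compose it with $j\mapsto\chi_{\lambda(j)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Proposition~\ref{prop:characters}, \eqref{eq:abacus}, Lemma~\ref{lem:JTheta} and Proposition~\ref{prop:weights} give $A$-equivariant bijections
\[
\cE\;\cong\;\Lambda_c\times\cP(J)\;\cong\;\cD\times\cP(\Theta)\;\cong\;\cW .
\]
Let $\Omega:\cE\to\cW$ be the composite.
If $\lambda$ has core $\kappa$, the weights $\Omega(\chi_\lambda)$ and $\Omega(\chi_\lambda^\tau)$ belong to
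\[
\bl(\chi_\kappa)\prod_\Gamma B_\Gamma^{\,w_\Gamma(\lambda)}
\qquad\text{and}\qquad
\bl(\chi_\kappa^\tau)\prod_\Gamma B_\Gamma^{\,w_\Gamma(\lambda)}
\]
respectively.
By Proposition~\ref{prop:blocks}, one of these is the block of $\chi_\lambda$.

The set of $\chi\in\cE$ for which $\Omega(\chi)$ does not belong to $\bl(\chi)$ is $A$-stable.
On this set, replace $\Omega(\chi)$ by $\Omega(\chi^\tau)$.
Since $A$ is abelian, the new map is again an $A$-equivariant bijection, and it preserves blocks.
Restricting it to $G=\Sp_{2n}(q)$ and using Lemma~\ref{lem:conlon} proves Theorem~\ref{thm:main2}.
Counting the elements in each block gives Theorem~\ref{thm:main1}.
\end{proof}

\end{document}
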